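\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\ul}{\mathfrak{u}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}

\begin{document}

\title[Non-root congruences in line bundle cohomology]
{Non-root congruences in the cohomology of line bundles on flag varieties}
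\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=SL_N$, $N\geq 20$, over an algebraically closed field of large characteristic $p$. We exhibit a four-parameter family of weights $\la$ in the lowest $p^2$-alcoves for which a certain group $H^i(G/B,\mathcal L(\la))$ is non-zero exactly when $u_1+u_2-v_1-v_2\equiv 1 \pmod p$. This condition is not given by a root. It follows that, for all large $p$, the vanishing of line bundle cohomology in the lowest $p^2$-alcoves is not periodic along the chamber walls, depends on $p$, and differs from that for the quantum group at a complex $p$th root of unity. The examples come from a general theorem which, for a large class of weights, computes the socle of the first possible cohomology group by an explicit linear system.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be a reductive group in characteristic $p>0$ with Borel subgroup $B$. Deciding which of the groups $H^i(\la)=H^i(G/B,\mathcal L(\la))$ are zero has been an open problem since the 1970s; see \cite[Problem 2.5]{A4} and \cite{H2}. It is also the main motivation for the calculations of $B$- and $B_r$-cohomology by Andersen and Rian \cite{AR} and by Bendel, Nakano and Pillen \cite{BNP}. Write
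$$\cC_2=\{\la : |\langle \la+\rho,\al^\vee\rangle|<p^2 \text{ for all roots } \al\}$$
for the union of the lowest $p^2$-alcoves. The table lists the principal cases in which the answer is known.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cll}
& Case & References\\ \hline
(1) & $\la$ dominant, all $i$ & \cite{K}\\
(2) & $|\langle\la+\rho,\al^\vee\rangle|\leq p$ for all $\al$, all $i$ & \cite{A2}\\
(3) & $i=1$, all $\la$ & \cite{A1}\\
(4) & $SL_3$, all $\la$ and $i$ & \cite{Gr}, \cite{D}\\
(5) & rank two, $\la\in\cC_2$, all $i$ & \cite{A3}, \cite{AK}\\
(6) & line bundles from the incidence variety & \cite{GR}, \cite{KMRR}\\ \hline
\end{tabular}
\end{center}

The natural next case is that of a fixed group, a large prime, and $\la\in\cC_2$. In rank two the answer is a picture of alcoves which does not depend on $p$ and repeats along the walls of the Weyl chambers. Humphreys \cite{H1,H2} proposed that in general the answer is controlled by the alcove geometry and Kazhdan--Lusztig theory of the affine Weyl group, and related it to Lusztig's cells. For the composition factors of $H^0(\la)$, independence of $p$ and agreement with the quantum group hold for large $p$ by \cite{AJS}.

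To have precise statements to test, we single out two properties that one would expect of such an answer. Both concern only large $p$ and weights $pt\in\cC_2$ with $t$ integral.
\begin{itemize}
\item[(A)] \emph{Periodicity.} There are constants $C$ and $Q$, depending only on $G$, such that for given $p$ the vanishing of $H^i(pt)$ depends only on the class of $t$ modulo $Q$ and on the numbers $\langle t,\al^\vee\rangle$ truncated to $[-C,C]$.
\item[(B)] \emph{Independence of $p$.} The vanishing of $H^i(pt)$ depends only on $t$, and agrees with that of its quantum analogue $H^i_q(pt)$.
\end{itemize}

We show that both properties fail, for all large $p$, once $G=SL_N$ with $N\geq 20$. Here is the smallest example. Let $N=20$ and $\rho=(19,\dots,1,0)$. Take integers $u_1,u_2,v_1,v_2$ in $[800,p-800]$, any two of which differ by at least $800$, and define $t$ by
$$t+\rho=(u_1,u_2,10,v_1,v_2,8,u_1,u_2,8,v_1,v_2,8,7,6,5,4,3,2,1,0).$$
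Let $d$ be the number of pairs $i<j$ with $(t+\rho)_i<(t+\rho)_j$. Then $pt\in\cC_2$, the groups $H^i(pt)$ vanish for $i<d+8$, and
\begin{equation}\label{E:intro}
H^{d+8}(pt)\neq 0\quad\Longleftrightarrow\quad u_1+u_2-v_1-v_2\equiv 1 \pmod p .
\end{equation}
The rank is fixed here, so no lower bound on $p$ removes the phenomenon. For tilting characters, counterexamples to Andersen's conjecture in the lowest $p^2$-alcove have been announced by Speyer and Williamson, as reported in \cite{MR}. Our argument does not use that work.

Section 2 introduces the weights we study. In Section 3 the lowest degree of a certain $B$-cohomology functor is identified with the common kernel of some lowering operators. Section 4 passes to line bundles by means of the spectral sequences for $B_1$ and $U_1$ that are used in \cite{BNP}, together with a variant of the polynomiality theorem of Raicu and VandeBogert \cite{RV}. In Section 5 the resulting linear system is made explicit and solved in one family of cases. This gives the main result, Theorem~\ref{T:main}. Section 6 deduces the failure of (A) and (B), and extends the dependence on $p$ to the other classical groups.

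\subsection{\bf Notation:} Unexplained notation is that of \cite{Jan}. We work with $GL_N$, which has the same flag variety as $SL_N$.
\begin{enumerate}
\item[(1)] $k$: an algebraically closed field of characteristic $p>0$.
\item[(2)] $G=GL_N$, with diagonal torus $T$, lower triangular Borel subgroup $B=TU$, and Weyl group $W=S_N$. The first Frobenius kernels are $G_1$, $B_1$, $U_1$, $T_1$.
\item[(3)] $\mathfrak g,\mathfrak b,\ul$: the Lie algebras of $G,B,U$. The matrix units are $\E_{ij}$, and $\mathcal U(\ul)$ is the enveloping algebra of $\ul$.
\item[(4)] $X(T)=\mathbb Z^N$, with basis $\epsilon_1,\dots,\epsilon_N$ and positive roots $\epsilon_i-\epsilon_j$, $i<j$. We put $\rho=(N-1,\dots,1,0)$ and $w\cdot\psi=w(\psi+\rho)-\rho$.
\item[(5)] $\inv(\psi)$: the number of \emph{inversions} of $\psi+\rho$, that is, of pairs $i<j$ with $(\psi+\rho)_i<(\psi+\rho)_j$.
\item[(6)] $H^i(Y)=R^i\ind_B^G Y$, for a $B$-module $Y$.
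\item[(7)] $L(\nu)$: the simple $G$-module of highest weight $\nu$. A dominant weight $\nu$ is \emph{small} if $\nu_1-\nu_N+N-1\leq p$.
\item[(8)] $\nu=\nu^0+p\nu^1$: the decomposition of a dominant weight with $0\leq \nu^0_i-\nu^0_{i+1}<p$ and $0\leq\nu^0_N<p$. Thus $L(\nu)\cong L(\nu^0)\otimes L(\nu^1)^{(1)}$.
\item[(9)] $\widehat Z_1(\psi)$: the baby Verma $G_1T$-module of highest weight $\psi$. Its head is $\widehat L_1(\psi)$.
\end{enumerate}

\section{Weights attached to a pattern}

\subsection{\bf Patterns:} A \emph{pattern} consists of the following data:
\begin{itemize}
\item a partition of a set $\{1,\dots,n\}$ into $M\geq1$ \emph{pairs} $a_e<b_e$ ($1\leq e\leq M$) and \emph{singles} $c_0<c_1<\dots<c_s$;
\item integers $\kappa_0,\dots,\kappa_s\geq 0$ with sum $M$;
\item an integer $m\geq 2M+1$.
\end{itemize}
Put $N=n+m$, so that $N\geq 6$, and let
$$\cB=\{c_0,\dots,c_s\}\cup\{n+1,\dots,N\}.$$
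The \emph{blocks} of the pattern are $\cB$ and the sets $\{a_e,b_e\}$. Throughout the paper we fix a pattern and integers $u_1,\dots,u_M$ subject to the following condition.

\begin{assump}\label{A:u} For all $e\neq f$ one has $2N^2\leq u_e\leq p-2N^2$ and $|u_e-u_f|\geq 2N^2$.
\end{assump}

Define $h\in\mathbb Z^N$ by setting $h_{a_e}=u_e$ and $h_{b_e}=u_e-1$, and by giving the positions in $\cB$, from left to right, the values $s+m,\dots,1,0$. Set
\begin{equation}\label{E:defs}
\chi=h-\rho,\qquad \eta=\sum_{l=0}^s\kappa_l\epsilon_{c_l}-\sum_{e=1}^M\epsilon_{b_e},\qquad t=\chi-\eta,\qquad d=\inv(\chi).
\end{equation}
Let $\mu$ be the dominant weight in $W\cdot\chi$. It is small. The weight $t$ satisfies
\begin{equation}\label{E:tfacts}
(t+\rho)_{a_e}=(t+\rho)_{b_e}=u_e,\qquad t_i=0 \ \ (i>n),\qquad -2N\leq t_i\leq p-2N^2 .
\end{equation}
In particular $pt\in\cC_2$. Note that every inversion of $h$ involves two different blocks and two positions $\leq n$.

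\subsection{\bf Near weights:} Call a weight $\psi$ \emph{near} if $|\psi_i-\chi_i|\leq N^2-N$ for all $i$.

\begin{lem}\label{L:near} Let $\psi$ be near.
\begin{itemize}
\item[(a)] The number $\inv(\psi)$ is $d$ plus the number of inversions of $\psi+\rho$ inside the blocks. If $\psi\in W\cdot\chi$, then $\psi+\rho$ is obtained from $h$ by permuting entries inside the blocks.
\item[(b)] If $\psi+\rho$ has a repeated entry, then $H^i(\psi)=0$ for all $i$.
\item[(c)] If $\nu$ is small, then
$$\Ext^i_B(L(\nu),\psi)\cong\begin{cases} k&\text{if } \psi\in W\cdot\nu \text{ and } i=\inv(\psi),\\ 0&\text{otherwise.}\end{cases}$$
\end{itemize}
\end{lem}

\begin{proof} Entries of $h$ in different blocks differ by at least $2N^2-N$, which gives (a). Any two entries of $\psi+\rho$ differ by less than $p$, so Bott's theorem holds for $\psi$ by \cite[II.5.5]{Jan}. This gives (b). For small $\nu$ the module $L(\nu)$ is a Weyl module \cite[II.5.6]{Jan}. Part (c) now follows from \cite[II.4.13]{Jan} and the spectral sequence
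\begin{equation}\label{E:recip}
\Ext^i_G(L(\nu),H^j(Y))\Rightarrow\Ext_B^{i+j}(L(\nu),Y),
\end{equation}
applied with $Y=\psi$.
\end{proof}

\section{$B$-cohomology in the lowest degree}

\subsection{\bf Lowering operators:} Let $\Gamma$ be the set of roots $\epsilon_a-\epsilon_b$ for which $a<b$ are consecutive elements of a block. For such a root $h_a=h_b+1$. Given a set $S=\{i_1<\dots<i_l\}$ of integers strictly between $a$ and $b$, put
$$\E_S=\E_{i_1a}\E_{i_2i_1}\cdots\E_{b\,i_l}\in\mathcal U(\ul),$$
with $\E_\emptyset=\E_{ba}$. For $\ga=\epsilon_a-\epsilon_b\in\Gamma$ define
\begin{equation}\label{E:theta}
\theta_\ga=\sum_S\Bigl(\prod_{a<j<b,\ j\notin S}(h_a-h_j)\Bigr)\E_S .
\end{equation}
These are lowering operators of the kind introduced by Carter and Lusztig \cite{CL}. The next lemma is well known, and we include the proof to fix the conventions.

\begin{lem}\label{L:singular} Let $v^+$ be a highest weight vector of $\widehat Z_1(\chi)$ and let $\ga\in\Gamma$. Then $\theta_\ga v^+$ is the image of a highest weight vector under a non-zero homomorphism $\widehat Z_1(\chi-\ga)\to\widehat Z_1(\chi)$.
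\end{lem}

\begin{proof} The vectors $\E_Sv^+$ are linearly independent, so $\theta_\ga v^+\neq0$. We must show that $\E_{i,i+1}\theta_\ga v^+=0$. By weights we may assume $a\leq i<b$.

The vector $\E_{i,i+1}\E_Sv^+$ is zero unless $S\cup\{a,b\}$ meets $\{i,i+1\}$. Group the remaining sets $S$ according to $S\setminus\{i,i+1\}$. In one group, $S\cup\{a,b\}$ contains both $i$ and $i+1$, or only $i+1$, or only $i$. The three cases contribute multiples of the same monomial. Up to a common factor the coefficients are
$$h_i-h_{i+1},\qquad h_a-h_i,\qquad -(h_a-h_{i+1}),$$
and their sum is zero. If $i=a$, the second case is absent and its coefficient is zero anyway. If $i+1=b$, the third case is absent and the first coefficient becomes $h_i-h_b-1$. The sum is then $h_a-h_b-1=0$.
\end{proof}

\subsection{} Let $\Omega$ be the set of weights $\psi$ with $\chi-\ga\leq\psi\leq\chi$ for some $\ga\in\Gamma$. For $\psi\in\Omega$ the difference $\chi-\psi$ is a sum of distinct simple roots, so $|\psi_i-\chi_i|\leq 1$ for all $i$. In weight $\psi-\chi$ the algebras $\mathcal U(\ul)$, $\operatorname{Dist}(U_1)$ and $\operatorname{Dist}(U)$ coincide.

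\begin{lem}\label{L:radical} Let $\ga\in\Gamma$, and let $y\in\mathcal U(\ul)$ have weight $-\ga$. If $y$ kills the highest weight vector of $\widehat L_1(\chi)$, then $y\in\sum_{\delta\in\Gamma}\mathcal U(\ul)\theta_\delta$.
\end{lem}

\begin{proof} Let $Y$ be the quotient of $\widehat Z_1(\chi)$ by the images of all the homomorphisms in Lemma~\ref{L:singular}. It suffices to show that $Y\to\widehat L_1(\chi)$ is injective in weight $\chi-\ga$. If it is not, then $Y$ has a composition factor $\widehat L_1(\psi)$ with $\psi\in\Omega$ and $\psi\neq\chi$.

By linkage \cite[II.9.15]{Jan}, $\psi+\rho$ is congruent modulo $p$ to a permutation of $h$. All entries involved lie in an interval of length less than $p$, so $\psi+\rho$ is a permutation of $h$. Since $|\psi_i-\chi_i|\leq1$, there is a root $\delta=\epsilon_a-\epsilon_b\in\Gamma$ with $(\psi+\rho)_a=h_b$ and $(\psi+\rho)_b=h_a$.

The weight $\chi-\epsilon_a$ lies in the closure of the alcove of $\chi$, on exactly one wall. Let $\mathsf T$ be the translation functor for $G_1T$-modules from $\chi$ to $\chi-\epsilon_a$. By \cite[II.9.22]{Jan}, it is exact, it sends $\widehat Z_1(w\cdot\chi)$ to $\widehat Z_1(w\cdot(\chi-\epsilon_a))$, and $\mathsf T\widehat L_1(w\cdot\chi)\neq0$ exactly when $w\cdot(\chi-\epsilon_a)$ is in the upper closure of the alcove of $w\cdot\chi$. For $w\in W$ the last condition says that the value $h_a$ stands to the right of the value $h_b$ in $wh$. Hence $\mathsf T$ kills neither $\widehat L_1(\chi-\delta)$ nor $\widehat L_1(\psi)$.

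The first of these facts shows that $\mathsf T$ takes the homomorphism $\widehat Z_1(\chi-\delta)\to\widehat Z_1(\chi)$ to a non-zero endomorphism of $\widehat Z_1(\chi-\epsilon_a)$. Such an endomorphism is an isomorphism. Therefore $\mathsf TY=0$, which contradicts the second fact.
\end{proof}

\subsection{} In characteristic zero the following proposition would follow from the Bernstein--Gelfand--Gelfand resolution \cite{BGG}. We need it for weights whose size is comparable to $p$.

\begin{prop}\label{P:kernel} Let $Y$ be a finite-dimensional $B$-module all of whose weights are near. Then
$$\Ext^d_B(L(\mu),Y)\cong\{v\in Y_\chi:\ \theta_\ga v=0\text{ for all }\ga\in\Gamma\}.$$
\end{prop}

\begin{proof} Write $F^i=\Ext^i_B(L(\mu),-)$. By Lemma~\ref{L:near}, for a near weight $\psi$ all the spaces $F^i(\psi)$ have dimension at most one, and:
\begin{itemize}
\item $F^i(\psi)=0$ for $i<d$;
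\item $F^d(\psi)\neq0$ exactly when $\psi=\chi$;
\item $F^{d+1}(\psi)\neq0$ exactly when $\psi\in\chi-\Gamma$.
\end{itemize}

\emph{Step 1: reduction to $\Omega$.} Pass from $Y$ to its submodule spanned by the weights $\leq\chi$, and then factor out the weights outside $\Omega$. By the list above this does not change $F^d(Y)$. It also does not change the weight spaces indexed by $\Omega$. If all weights of $Y$ lie in $\Omega$, then the projection $Y\to Y_\chi$ embeds $F^d(Y)$ in $F^d(\chi)\otimes Y_\chi=Y_\chi$. This embedding is natural in $Y$. Since $F^d$ is left exact on these modules, one has $F^d(Y')=Y'_\chi\cap F^d(Y)$ for every submodule $Y'\subseteq Y$.

\emph{Step 2: $F^d$ is a common kernel.} Let $A$ be the dual of the submodule of $\ind_T^B(-\chi)$ spanned by the weights in $-\Omega$. It is generated by a vector $\mathbf 1$ of weight $\chi$, and $A_\psi=\mathcal U(\ul)_{\psi-\chi}$ for $\psi\in\Omega$. One has $\Hom_B(A,Y)=Y_\chi$ whenever the weights of $Y$ lie in $\Omega$.

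Call a submodule $J\subseteq A$ good if the image of $\mathbf 1$ lies in $F^d(A/J)$. By Step 1, a vector $v\in Y_\chi$ lies in $F^d(Y)$ if and only if the kernel of the corresponding map $A\to Y$ is good. The radical of $A$ is good. An intersection of two good submodules is good, and so is any submodule containing a good one. Let $I$ be the smallest good submodule.

Let $o\in F^{d+1}(I)$ be the image of $\mathbf 1\in F^d(A/I)$ under the connecting map. Suppose that $\phi:I\to\psi$ is a non-zero homomorphism to a one-dimensional module. Then $F^{d+1}(\phi)(o)\neq0$, since otherwise $\ker\phi$ would be good. Thus $\Hom_B(I,\psi)$ embeds in $F^{d+1}(\psi)$. It follows that $I$ is generated by vectors $g_\ga\mathbf 1$, one for each $\ga\in\Gamma$, where $g_\ga\in\mathcal U(\ul)$ has weight $-\ga$ and may a priori be zero. By Step 1,
\begin{equation}\label{E:g}
F^d(Y)\cong\{v\in Y_\chi:\ g_\ga v=0\text{ for all }\ga\in\Gamma\}
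\end{equation}
for every $Y$ with near weights.

\emph{Step 3: each $g_\ga$ lies in the left ideal generated by the $\theta_\delta$.} Let $Z'=\ind_B^{G_1B}\chi$, and let $\overline Z$ be the quotient $B$-module of $Z'$ obtained by factoring out the weights outside $\Omega$. The functor $\ind_B^{G_1B}$ is exact. Hence restriction to $B$ followed by evaluation is an isomorphism
$$\Ext^d_{G_1B}(L(\mu),Z')\to F^d(\chi).$$
It factors through $F^d(\overline Z)$, so $F^d(\overline Z)$ is all of the line $\overline Z_\chi$. By \eqref{E:g}, every $g_\ga$ kills $Z'_\chi$. This line generates the $G_1T$-socle $\widehat L_1(\chi)$ of $Z'$ \cite[II.9.6]{Jan}. Lemma~\ref{L:radical} gives
\begin{equation}\label{E:tri}
g_\ga=z_\ga\theta_\ga+\sum_{\delta\in\Gamma,\ \delta<\ga}y_{\ga\delta}\theta_\delta,\qquad z_\ga\in k,\quad y_{\ga\delta}\in\mathcal U(\ul).
\end{equation}

\emph{Step 4: $z_\ga\neq0$.} Let $\ga=\epsilon_a-\epsilon_b$, and take $Y=k^N\otimes(\chi-\epsilon_a)$, where $k^N$ is the natural $G$-module. Lemma~\ref{L:near}(b) and the tensor identity give $F^d(Y)=0$. The space $Y_\chi$ is a line, and $Y_{\chi-\delta}=0$ for all $\delta\in\Gamma$ other than $\ga$. By \eqref{E:g}, $g_\ga$ does not kill $Y_\chi$. Every $\theta_\delta$ with $\delta\neq\ga$ does, so $z_\ga\neq0$.

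The system \eqref{E:tri} is therefore triangular and invertible. The $g_\ga$ and the $\theta_\ga$ generate the same left ideal, and the proposition follows from \eqref{E:g}.
\end{proof}

\section{From $B_1$-cohomology to line bundles}

\subsection{\bf Constraints on the socle:} Let $L(\nu)$ be a composition factor of some $H^j(pt)$. By the strong linkage principle \cite[II.6.13]{Jan}, $\nu+\rho$ is at most the decreasing rearrangement of $pt+\rho$ in the dominance order. Thus $\nu_1\leq p\max_i t_i$ and $\nu_N\geq p\min_it_i$. Consequently all entries of $\nu^1$ lie between $\min_i t_i$ and $\max_i t_i$, and \eqref{E:tfacts} shows that
\begin{equation}\label{E:small}
\nu^1\text{ is small.}
\end{equation}

We shall also use the following estimate. Let $\xi$ be a sum of $l$ positive roots with $2l\leq d+2M$, and let $\zeta\in[0,N-1]^N$ be integral. Since $d\leq N^2/2$ and $2M\leq N$, every entry of $t+\xi-\zeta-\chi$ has absolute value at most $M+l+N-1\leq N^2/4+2N-1$. Hence
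\begin{equation}\label{E:isnear}
t+\xi-\zeta\text{ is near.}
\end{equation}

\begin{lem}\label{L:socle} Suppose that the least $j$ with $H^j(pt)\neq0$ satisfies $j\leq d+2M$, and let $L(\nu)$ be a submodule of $H^j(pt)$. Then there are integers $l,i\geq0$, a sum $\xi$ of $l$ positive roots, and a weight $\zeta\in[0,N-1]^N$ with the following properties.
\begin{itemize}
\item[(a)] The weight $\psi=t+\xi-\zeta$ is near and lies in $W\cdot\nu^1$.
\item[(b)] $j=\inv(\psi)+2l+i$. In particular $j\geq d$.
\item[(c)] If $i=0$, then $\nu^0=0$ and $\zeta=0$.
\end{itemize}
\end{lem}

\begin{proof} By \eqref{E:recip} and the minimality of $j$, one has $\Ext^j_B(L(\nu),pt)\neq0$. Consider the Lyndon--Hochschild--Serre spectral sequence for $B_1\unlhd B$:
\begin{equation}\label{E:LHS}
E_2^{j_1,j_2}=\Ext^{j_1}_B\bigl(L(\nu^1),\opH^{j_2}(B_1,L(\nu^0)^*)^{(-1)}\otimes t\bigr)\Rightarrow\Ext_B^{j_1+j_2}(L(\nu),pt).
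\end{equation}
It yields $j_1+j_2=j$ and a weight $p\beta$ of $\opH^{j_2}(B_1,L(\nu^0)^*)$ such that $\Ext^{j_1}_B(L(\nu^1),t+\beta)\neq0$.

The $B_1$-cohomology is the space of $T_1$-invariants in the $U_1$-cohomology. For the latter we have the $T$-equivariant spectral sequence of Friedlander and Parshall (\cite{FP}, \cite[I.9.20]{Jan}):
$$S^l(\ul^*)^{(1)}\otimes\opH^i(\ul,L(\nu^0)^*)\Rightarrow\opH^{2l+i}(U_1,L(\nu^0)^*).$$
Hence $j_2=2l+i$ and $\beta=\xi-\zeta$, where $\xi$ is a sum of $l$ positive roots and $-p\zeta$ is a weight of $\opH^i(\ul,L(\nu^0)^*)$.

Thus $p\zeta=\omega-\sigma$, with $\omega$ a weight of $L(\nu^0)$ and $\sigma$ a sum of distinct positive roots. The entries of $\omega$ lie in $[0,N(p-1)]$, and those of $\sigma$ have absolute value at most $N-1<p$. So $\zeta\in[0,N-1]^N$. Parts (a) and (b) follow from \eqref{E:small}, \eqref{E:isnear} and Lemma~\ref{L:near}.

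Finally, $L(\nu^0)^*$ is simple for $G_1$, so $\opH^0(\ul,L(\nu^0)^*)$ is its lowest weight space. If $i=0$, then $p\zeta=\nu^0$, and this forces $\nu^0=0$.
\end{proof}

Let $t'=(t_1,\dots,t_n)$. All $d$ inversions of $h$ occur among the first $n$ positions. The same proof, carried out for $GL_n$ and the first $n$ coordinates, therefore shows that
\begin{equation}\label{E:Levi}
H^j_{GL_n}(pt')=0\qquad\text{for } j<d.
\end{equation}

\subsection{\bf Polynomiality:} Call a $G$-module polynomial if all entries of all its weights are non-negative. Raicu and VandeBogert \cite[Theorem 3.1]{RV} prove that the cohomology of a weight padded with enough zeros is polynomial. Applied to $pt$, their bound would require $N$ to grow with $p$. The next lemma restricts the cohomological degree instead.

\begin{lem}\label{L:poly} The module $H^j(pt)$ is polynomial for $j<d+m$.
\end{lem}

\begin{proof} Let $P\supseteq B$ be the parabolic subgroup with Levi factor $GL_n\times GL_m$, and let $K$ be the kernel of $P\to GL_n$. Since $t_i=0$ for $i>n$, the $P$-module $R^j\ind_B^P(pt)$ is the inflation of $H^j_{GL_n}(pt')$. By \eqref{E:Levi} and the Leray spectral sequence, it suffices to prove that $R^i\ind_P^GY$ is polynomial for every $GL_n$-module $Y$ and every $i<m$.

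Send $g\in G$ to the first $n$ rows of $g^{-1}$. This identifies $G/K$ with the set $\Mat^\circ$ of matrices of rank $n$ in the space $\Mat$ of $n\times N$ matrices. The coordinate functions on $\Mat$ have $T$-weights $\epsilon_1,\dots,\epsilon_N$. The complement of $\Mat^\circ$ has codimension $m+1$. By local cohomology, $H^0(\Mat^\circ,\mathcal O)=k[\Mat]$ and $H^{i}(\Mat^\circ,\mathcal O)=0$ for $0<i<m$.

The principal $GL_n$-bundle $\Mat^\circ\to G/P$ gives a $T$-equivariant spectral sequence
$$\opH^{i_1}\bigl(GL_n,Y\otimes H^{i_2}(\Mat^\circ,\mathcal O)\bigr)\Rightarrow R^{i_1+i_2}\ind_P^GY .$$
Hence $R^i\ind_P^GY\cong\opH^i(GL_n,Y\otimes k[\Mat])$ for $i<m$. Here $T$ acts through $k[\Mat]$ alone, so all weights have non-negative entries.
\end{proof}

\subsection{\bf The first possible cohomology group:} Put
$$\mathcal Z=\Ext^d_B(L(\mu),S^M(\ul^*)\otimes t).$$

\begin{thm}\label{T:socle} For any pattern and any integers $u_e$ satisfying Assumption~\ref{A:u}, the following hold.
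\begin{itemize}
\item[(a)] $H^j(pt)=0$ for $j<d+2M$.
\item[(b)] The socle of $H^{d+2M}(pt)$ is a direct sum of $\dim\mathcal Z$ copies of $L(\mu)^{(1)}$.
\end{itemize}
\end{thm}

\begin{proof} For a weight $\psi$ write $|\psi|_\cB=\sum_{i\in\cB}\psi_i$. Then $|\chi|_\cB-|t|_\cB=M$, and $|\al|_\cB\leq1$ for every root $\al$.

Suppose that the least $j$ with $H^j(pt)\neq0$ is at most $d+2M$. Let $L(\nu)$ be a submodule of $H^j(pt)$, and use the notation of Lemma~\ref{L:socle}. Since $2M<m$, Lemma~\ref{L:poly} gives $\nu_N\geq0$, and so $\nu^1_N\geq0$. The entries of $\psi+\rho$ are therefore distinct non-negative integers. The entries of $h$ on $\cB$ are the smallest such integers, so $|\psi|_\cB\geq|\chi|_\cB$. Hence
$$l\geq|\xi|_\cB\geq|\xi-\zeta|_\cB\geq M,$$
and $j=\inv(\psi)+2l+i\geq d+2M$. This proves (a).

All these inequalities must now be equalities. Thus $\inv(\psi)=d$, $l=M$ and $i=0$, so that $\nu^0=0$ and $\zeta=0$. Each root in $\xi$ has the form $\epsilon_c-\epsilon_{c'}$ with $c\in\cB$ and $c'\notin\cB$. By Lemma~\ref{L:near}(a), $\psi+\rho$ is strictly decreasing on each block. On $\cB$ it has the least possible sum, so there it agrees with $h$. On a pair, \eqref{E:tfacts} gives $0\geq\xi_{a_e}>\xi_{b_e}$. The entries of $\xi$ outside $\cB$ add up to $-M$, so $\xi_{a_e}=0$ and $\xi_{b_e}=-1$ for every $e$. Hence $\psi=\chi$ and $\nu=p\mu$.

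It remains to find the multiplicity. By (a) and \eqref{E:recip} it is the dimension of $\Ext_B^{d+2M}(L(\mu)^{(1)},pt)$. As $p>N$, one has $\opH^{2l}(B_1,k)\cong S^l(\ul^*)^{(1)}$ as $B$-modules, and the odd cohomology vanishes (\cite{AJ}, \cite[II.12.12]{Jan}). The terms of \eqref{E:LHS} are then
$$E_2^{j_1,2l}=\Ext_B^{j_1}(L(\mu),S^l(\ul^*)\otimes t).$$
By Lemma~\ref{L:near} and \eqref{E:isnear}, this term is zero if $j_1<d$ and $2l\leq d+2M$. It is also zero if $l<M$, because then every weight $\psi$ of $S^l(\ul^*)\otimes t$ has $|\psi|_\cB<|\chi|_\cB$. So $E_2^{d,2M}=\mathcal Z$ is the only term of total degree $d+2M$, and no non-zero differential enters or leaves it.
\end{proof}

\section{A non-root congruence}

\subsection{\bf The linear system:} Let $C$ be a vector space with basis $y_0,\dots,y_s$. Index the tensor factors of $C^{\otimes M}$, which we call slots, by the pairs $e=1,\dots,M$. For a position $j$, let $\pi_j:C\to C$ be the map that fixes $y_l$ if $c_l<j$ and kills it otherwise. Define operators on $C^{\otimes M}$ as follows.
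\begin{itemize}
\item $\pi$ applies $\pi_{b_f}$ in slot $f$, for every $f$.
\item $\pi^{(e)}$ applies $\pi_{a_e}$ in slot $e$, and $\pi_{b_f}$ in every other slot $f$.
\item $\partial_l$, for $0\leq l<s$, is the sum over all slots of the map that sends $y_l$ to $y_{l+1}$ and kills the other basis vectors.
\item $\tau_{ef}$ interchanges slots $e$ and $f$.
\item $R_e$ is the product of the operators $u_e-u_f-\tau_{ef}$ over all $f$ with $a_e<b_f<b_e$. The factors are applied in decreasing order of $b_f$.
\end{itemize}
The factors of $R_e$ are Yang's $R$-matrices. Let $C_\kappa$ be the span of those basis tensors in the image of $\pi$ in which $y_l$ occurs exactly $\kappa_l$ times for every $l$.

\begin{prop}\label{P:system} The space $\mathcal Z$ is isomorphic to the space of all $z\in C_\kappa$ such that
$$\pi\partial_lz=0\quad(0\leq l<s),\qquad\pi^{(e)}R_ez=0\quad(1\leq e\leq M).$$
\end{prop}

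\begin{proof} By Proposition~\ref{P:kernel}, $\mathcal Z$ is the common kernel of the $\theta_\ga$ on $S^M(\ul^*)_\eta$. Identify $\ul^*$ with $\mathfrak g/\mathfrak b$ by the trace form. Let $x_{ij}$ be the class of $\E_{ij}$, so that $x_{ij}=0$ for $i\geq j$. For $i<j$, the operator $\E_{ji}$ acts on a monomial in the $x$'s as the sum of all moves of the following two kinds:
\begin{itemize}
\item[(I)] change a second index $j$ to $i$, and multiply by $-1$;
\item[(II)] change a first index $i$ to $j$.
\end{itemize}
Since $|\eta|_\cB=M$, each factor of a monomial of weight $\eta$ has its first index in $\cB$ and its second index outside $\cB$. Hence
$$y_{l_1}\otimes\dots\otimes y_{l_M}\longmapsto\prod_e x_{c_{l_e},\,b_e}$$
is an isomorphism $C_\kappa\to S^M(\ul^*)_\eta$.

Let $\ga=\epsilon_a-\epsilon_b$ with $a,b$ consecutive in $\cB$. If $S\neq\emptyset$, then the rightmost factor of $\E_S$ is $\E_{bi}$ with $i\notin\cB$, and it has no move. Thus $\theta_\ga$ acts as a non-zero multiple of $\E_{ba}$. This operator is $\pi\partial_l$ if $(a,b)=(c_l,c_{l+1})$, and it is zero if $b>n$.

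Now let $\ga=\epsilon_a-\epsilon_b$ with $(a,b)=(a_e,b_e)$. The factors of $\E_S$ are applied from right to left. We claim that moves of type (II) contribute nothing. If a factor $\E_{ji}$ makes such a move, then $i$ is a single, and afterwards no second index equals $i$. The next factor must therefore also make a move of type (II), and so on. The last factor cannot do so, because $a$ is not a single. This proves the claim.

Up to a non-zero scalar, $\theta_\ga$ equals $\sum_S\prod_{j\in S}(h_a-h_j)^{-1}\E_S$. So it carries a second index from $b$ down to $a$, stopping at the positions in $S$, and a stop at $j$ has weight $-(h_a-h_j)^{-1}$. Since second indices only decrease, vanishing monomials may be discarded at the very end. This is the effect of $\pi^{(e)}$.

Sum over the two possibilities of stopping or not stopping at $j$. If $j$ is not one of the $b_f$, the result is the scalar $1-(h_a-h_j)^{-1}$. It is non-zero by Assumption~\ref{A:u}. If $j=b_f$, then after a stop there are two factors with second index $j$, and either one can move on. The result is
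$$1-\frac{1+\tau_{ef}}{u_e-u_f+1}=\frac{u_e-u_f-\tau_{ef}}{u_e-u_f+1}.$$
Therefore $\theta_\ga$ acts as a non-zero multiple of $\pi^{(e)}R_e$.
\end{proof}

\subsection{\bf The main theorem:} Fix $r\geq2$ and $N\geq9r+2$. Let $\mathcal P_r$ be the pattern with $n=5r+1$, $M=2r$ and $m=N-n$, whose positions $1,\dots,n$ are, in order,
$$a_1,\dots,a_r,\ \ c_0,\ \ a'_1,\dots,a'_r,\ \ c_1,\ \ b_1,\dots,b_r,\ \ c_2,\dots,c_r,\ \ b'_1,\dots,b'_r,$$
and for which $(\kappa_0,\kappa_1,\dots,\kappa_r)=(1,r,1,\dots,1)$. Its pairs are $\{a_j,b_j\}$ and $\{a'_j,b'_j\}$. We denote the integers attached to them by $u_j$ and $v_j$ respectively.

\begin{thm}\label{T:main} Suppose that the $2r$ integers $u_j,v_j$ satisfy Assumption~\ref{A:u}, and let $t$ and $d$ be attached to $\mathcal P_r$ by \eqref{E:defs}. Then $pt\in\cC_2$, one has $H^i(pt)=0$ for $i<d+4r$, and
$$H^{d+4r}(pt)\neq0\quad\Longleftrightarrow\quad u_1+\dots+u_r-v_1-\dots-v_r\equiv1\pmod p.$$
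When this module is non-zero, its socle is the simple module $L(\mu)^{(1)}$.
\end{thm}

\begin{proof} By Theorem~\ref{T:socle}, we have to solve the system of Proposition~\ref{P:system}. Write the $r$ unprimed slots first. They can hold only $y_0$ and $y_1$, while the primed slots are unrestricted. Let $\mathbf y=y_1^{\otimes r}$, and let $\mathbf y_j$ be obtained from $\mathbf y$ by putting $y_0$ in slot $j$. An element of $C_\kappa$ has the form
$$z=\sum_{j=1}^r\mathbf y_j\otimes\omega_j+\mathbf y\otimes\omega_0 .$$
Here each of $y_1,\dots,y_r$ occurs once in $\omega_j$ for $j\geq 1$, and each of $y_0,y_2,\dots,y_r$ occurs once in $\omega_0$.

Let $\omega=\sum_{w\in S_r}\operatorname{sgn}(w)\,y_{w(1)}\otimes\dots\otimes y_{w(r)}$, and let $\omega'$ be obtained from $\omega$ by replacing $y_1$ with $y_0$. For $l\geq1$ the operator $\pi\partial_l$ acts only on the primed slots. These equations force $\omega_j=z_j\omega$ with $z_j\in k$, for $j\geq1$. The equation for $\partial_0$ then determines $\omega_0$. The solutions of the equations $\pi\partial_lz=0$ are thus
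$$z=\sum_{j=1}^r z_j\,\mathbf y_j\otimes\omega-\bar z\,\mathbf y\otimes\omega',\qquad\text{where }\bar z=z_1+\dots+z_r .$$

The equation attached to an unprimed pair is empty, since $\pi_{a_j}=0$. Let $e$ be the $i$th primed pair. The first factors of $R_e$ to be applied come from the primed pairs with index $j<i$. Since $z$ is alternating in the primed slots, they multiply $z$ by the non-zero scalar $\prod_{j<i}(v_i-v_j+1)$. The remaining factors are $v_i-u_j-\tau_{ej}$, applied for $j=r,r-1,\dots,1$.

A tensor survives $\pi^{(e)}$ only if it has $y_0$ in slot $e$ and $\mathbf y$ in the unprimed slots. The other primed slots then hold $y_2,\dots,y_r$, and the remaining factors do not touch them. Omitting those slots, the equation says that the coefficient of $\mathbf y\otimes y_0$ in
$$(v_i-u_1-\tau_{e1})\cdots(v_i-u_r-\tau_{er})\Bigl(\sum_jz_j\,\mathbf y_j\otimes y_1-\bar z\,\mathbf y\otimes y_0\Bigr)$$
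is zero. Define polynomials
$$f(x)=\prod_{l=1}^r(x-u_l),\qquad q_j(x)=\prod_{l<j}(x-u_l)\prod_{l>j}(x-u_l-1).$$
Starting from $\mathbf y\otimes y_0$, no interchange may be used, so the coefficient is $f(v_i)$. Starting from $\mathbf y_j\otimes y_1$, the interchanges with slots $l>j$ act trivially, the one with slot $j$ must be used, and those with slots $l<j$ must not be used. The coefficient is $-q_j(v_i)$. With $g=\sum_jz_jq_j$, the system becomes
\begin{equation}\label{E:interp}
\bar zf(v_i)+g(v_i)=0\qquad(1\leq i\leq r).
\end{equation}

One has $q_j(u_l)=0$ for $l<j$, and $q_j(u_j)\neq0$. So the $q_j$ form a basis of the polynomials of degree less than $r$. They are all monic of degree $r-1$. Thus $g$ is an arbitrary polynomial of degree less than $r$, it determines $z$, and $\bar z$ is its coefficient of $x^{r-1}$.

The $v_i$ are distinct in $k$. Hence \eqref{E:interp} is equivalent to
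$$g(x)=\bar z\Bigl(\prod_i(x-v_i)-\prod_l(x-u_l)\Bigr).$$
If $\bar z=0$, then $g=0$ and $z=0$. If $\bar z\neq0$, the right side has coefficient $\bar z$ at $x^{r-1}$ exactly when $\sum_l u_l-\sum_i v_i=1$ in $k$. The solution space is one-dimensional in that case and zero otherwise.
\end{proof}

For $r=2$ one has
\begin{equation}\label{E:r2}
t+\rho=(u_1,u_2,\,m+1,\,v_1,v_2,\,m-1,\,u_1,u_2,\,m-1,\,v_1,v_2,\,m-1,\dots,1,0),
\end{equation}
where $m=N-11$. This vector has no inversion inside a block, so $d=\inv(t)$. Taking $N=20$ gives \eqref{E:intro}.

\begin{rem} The determinant of the system \eqref{E:interp} is, up to non-zero factors, a rational form of Frobenius' generalization of the Cauchy determinant. The linear form in Theorem~\ref{T:main} is its one factor that does not come from a root.
\end{rem}

\section{Applications}

\subsection{\bf Failure of periodicity:} In \eqref{E:r2} the three singles account for $6+4+2=12$ inversions. The entries $u_j,v_j$ account for $10$ more if $u_1>v_1>v_2>u_2$, and for $6$ more if $u_1>u_2>v_1>v_2$. The degree $d+8$ is then $30$ or $26$ respectively, for every $N\geq20$.

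\begin{cor}\label{C:A} Let $N\geq20$, and let $C$ and $Q$ be positive integers. There are weights $t\equiv t^*\pmod{QX(T)}$ with the following properties.
\begin{itemize}
\item[(a)] For every root $\al$, the numbers $\langle t,\al^\vee\rangle$ and $\langle t^*,\al^\vee\rangle$ are equal, or both exceed $C$, or are both less than $-C$.
\item[(b)] For all large $p$, the weights $pt$ and $pt^*$ lie in $\cC_2$, and $H^{30}(pt)\neq0$ while $H^{30}(pt^*)=0$.
\end{itemize}
In particular, property {\rm(A)} fails.
\end{cor}

\begin{proof} Take $K$ large. Define $t$ by \eqref{E:r2} with $(u_1,v_1,v_2,u_2)=(4K+1,3K,2K,K)$, and define $t^*$ by increasing $u_1$ by $Q$. A root inside a block takes the same value on $t$ and $t^*$. Any other root takes values of the same sign and of large absolute value. The form $u_1+u_2-v_1-v_2$ equals $1$ for $t$ and $1+Q$ for $t^*$. Now apply Theorem~\ref{T:main}.
\end{proof}

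Thus no finite set of hyperplanes parallel to root hyperplanes, even combined with congruences to a fixed modulus, separates the weights $t$ with $H^{30}(pt)\neq0$ from the others. In type $A$, Lusztig's cells are unions of regions of such an arrangement \cite{Sh}. So the non-vanishing set cannot be assembled from a finite number, independent of $p$, of translates of cells and Weyl chambers.

\subsection{\bf Comparison with quantum groups:} Let $q\in\mathbb C$ be a primitive $p$th root of unity. Let $H^i_q$ be the derived functors of induction from the Borel subalgebra $B_q$ to Lusztig's quantum group for $\mathfrak{sl}_N$ at $q$. Write $L_q(\nu)$ for the simple modules, and put $\mathcal A=\mathbb Z[q]_{(q-1)}$. This is a discrete valuation ring with residue field $\mathbb F_p$. We use three known results.
\begin{itemize}
\item[(Q1)] There are modules $H^i_{\mathcal A}(\la)$ for the quantum group over $\mathcal A$, finitely generated over $\mathcal A$, with $H^i_{\mathcal A}(\la)\otimes\mathbb C\cong H^i_q(\la)$. They fit into exact sequences \cite{APW}
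$$0\to H^i_{\mathcal A}(\la)\otimes k\to H^i(\la)\to\operatorname{Tor}_1^{\mathcal A}(H^{i+1}_{\mathcal A}(\la),k)\to0 .$$
\item[(Q2)] If $p$ is large in terms of $N$ and $\nu^1$ is small, then $L_q(\nu)$ and $L(\nu)$ have the same character. This follows from \cite{AJS} and the two tensor product theorems.
\item[(Q3)] For $p>N$, the cohomology of the small quantum Borel subalgebra with trivial coefficients is $S^l(\ul_{\mathbb C}^*)$ in degree $2l$, as a $B_{\mathbb C}$-module, and is zero in odd degrees \cite{GK}.
\end{itemize}

\begin{thm}\label{T:quantum} In the situation of Theorem~\ref{T:main}, let $p$ be large in terms of $N$. Then $H^i_q(pt)=0$ for $i<d+4r$, and
$$H_q^{d+4r}(pt)\neq0\quad\Longleftrightarrow\quad u_1+\dots+u_r-v_1-\dots-v_r=1\ \text{ in }\mathbb Z.$$
\end{thm}

\begin{proof} Put $j=d+4r$. By Theorem~\ref{T:main} and (Q1), $H^i_{\mathcal A}(pt)=0$ for $i<j$, and $H^j_{\mathcal A}(pt)$ is torsion free. This gives the first claim.

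Let $L_q(\nu)$ occur in the socle of $H^j_q(pt)$. Choose a copy defined over $\mathbb Q(q)$. Its intersection with $H^j_{\mathcal A}(pt)$ is a pure sublattice, whose reduction embeds in $H^j(pt)$. In particular $L(\nu)$ is a composition factor of $H^j(pt)$. By \eqref{E:small} and (Q2) the reduction is $L(\nu)$ itself. Theorem~\ref{T:socle} then gives $\nu=p\mu$.

The multiplicity of $L_q(p\mu)$ in the socle is $\dim\Ext^j_{B_q}(L_q(p\mu),pt)$. By (Q3), the quantum Lyndon--Hochschild--Serre spectral sequence (cf.\ \cite{GK}, \cite{AR}) has terms
$$\Ext^{j_1}_{B_{\mathbb C}}(L_{\mathbb C}(\mu),S^l(\ul^*_{\mathbb C})\otimes t).$$
The last paragraph of the proof of Theorem~\ref{T:socle} applies, with Bott's theorem over $\mathbb C$ in place of Lemma~\ref{L:near}(c). It shows that the multiplicity we want is that of $L_{\mathbb C}(\mu)$ in $H^d(S^M(\ul_{\mathbb C}^*)\otimes t)$.

Keep the integers $u_j,v_j$ fixed, and let $p'$ be a very large prime. By base change, $H^d(S^M(\ul^*)\otimes t)$ has the same character in characteristic $p'$ as over $\mathbb C$. In characteristic $p'$ it is a direct sum of simple Weyl modules, and the lower cohomology vanishes. The multiplicity therefore equals $\dim\mathcal Z$ computed in characteristic $p'$. By the proof of Theorem~\ref{T:main}, this is non-zero for very large $p'$ exactly when $\sum u_j-\sum v_j=1$.
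\end{proof}

\subsection{\bf Dependence on $p$:} For fixed $t$, the weights $pt$ lie in corresponding alcoves for all $p\geq N$.

\begin{cor}\label{C:B} \
\begin{itemize}
\item[(a)] Let $N\geq20$ and $p>12N^2$. There is a weight $pt\in\cC_2$ such that $H^{26}(pt)\neq0$ in characteristic $p$, while $H^{26}(p't)=0$ in characteristic $p'$ for every prime $p'>p$. If $p$ is large, then also $H_q^{26}(pt)=0$. In particular, property {\rm(B)} fails.
\item[(b)] Let $r\geq2$ and $N\geq9r+2$. For all large $p$ the same conclusions hold, in a suitable degree, for a weight $t$ with $\max_it_i-\min_it_i\leq p/r+O(1)$. Hence, for every $\varepsilon>0$, there is a group for which {\rm(B)} fails for all large $p$ inside the region $|\langle\la+\rho,\al^\vee\rangle|<\varepsilon p^2$.
\end{itemize}
\end{cor}

\begin{proof} By Theorems~\ref{T:main} and \ref{T:quantum}, it suffices to choose integers that satisfy Assumption~\ref{A:u} and have $\sum u_j-\sum v_j=p+1$. They then satisfy the assumption for every $p'>p$ as well. For (a) take
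$$u_1=\tfrac{p+1}2+4N^2,\qquad u_2=\tfrac{p+1}2+2N^2,\qquad v_1=4N^2,\qquad v_2=2N^2 .$$
For (b) put $K=\lfloor(p+1)/r\rfloor$ and $v_j=2jN^2$. Take $u_j=v_j+K$ for $j<r$, and $u_r=v_r+p+1-(r-1)K$.
\end{proof}

\subsection{\bf Other classical groups:} Our results concern the first possible degree of cohomology, so they pass from a Levi subgroup to the whole group.

\begin{cor} Let $\widetilde G$ be simply connected of type $B_\ell$, $C_\ell$ or $D_\ell$ with $\ell\geq29$. For all large $p$ there are a weight $\tilde t$ with $p\tilde t\in\cC_2$ and a degree $j$ such that $H^j(p\tilde t)\neq0$ in characteristic $p$, while $H^j(p'\tilde t)=0$ in characteristic $p'$ for every prime $p'>p$.
\end{cor}

\begin{proof} Take $t$ and $j=d+4r$ from Corollary~\ref{C:B}(b), with $r=3$ and $N=29$. The simple roots $J=\{\al_1,\dots,\al_{N-1}\}$ of $\widetilde G$ form a system of type $A_{N-1}$. Let $P$ be the corresponding parabolic subgroup containing the Borel subgroup $\widetilde B$. Choose $w\in S_N$ such that $w^{-1}\cdot(pt)$ is dominant for $GL_N$. The same $w$ works for all $p'\geq p$, and $t^+=w^{-1}t$ is dominant. With $\varpi_i$ the fundamental weights of $\widetilde G$, put
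$$\tilde t=w\Bigl(\sum_{i<N}(t^+_i-t^+_{i+1})\varpi_i\Bigr).$$
This weight restricts to $t$ on $SL_N$.

Work in characteristic $p'\geq p$, and set $\la^+=w^{-1}\cdot(p'\tilde t)$. Subtracting roots in $J$ does not decrease the pairing with simple coroots outside $J$. Hence $\la^+$ is dominant for $\widetilde G$, and so is every $J$-dominant weight in $\la^+-\mathbb NJ$.

The modules $Y^i=R^i\ind_{\widetilde B}^P(p'\tilde t)$ restrict to $H^i(p't)$ on $SL_N$. They vanish for $i<j$, so $H^j(p'\tilde t)=\ind_P^{\widetilde G}Y^j$. By strong linkage, a simple submodule of $Y^j$ has highest weight $\nu\in\la^+-\mathbb NJ$. This weight is dominant, so the submodule is a $P$-module quotient of the simple $\widetilde G$-module $L(\nu)$. By Frobenius reciprocity, $H^j(p'\tilde t)\neq0$ if and only if $Y^j\neq0$. This happens if and only if $p'=p$.

Finally, in classical type every coroot has coefficients at most $2$ in terms of the simple coroots. So $|\langle p\tilde t+\rho,\al^\vee\rangle|\leq\frac23p^2+O(p)$ for all roots $\al$, and $p\tilde t\in\cC_2$ for large $p$.
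\end{proof}

\begin{rem} These results do not solve the vanishing problem in $\cC_2$. They show that any solution must involve equations in $t$, read modulo $p$, other than those given by roots. The equations we have found are linear, although the system in Proposition~\ref{P:system} has entries of higher degree. We do not know whether non-linear equations occur. We also do not know the least $N$ for which (A) or (B) fails.
\end{rem}

\end{document}
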